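\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Y}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Var}{\mathsf{Var}}

\begin{document}

\title{A Short Proof of the High-SNR Lower Bound\\
for Wiener Phase Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider amplitude modulation over a waveform channel with Wiener phase noise
and white Gaussian noise. Ghozlan and Kramer proved that a pre-log of 1/2 is
achievable when the oversampling factor scales as the square root of the
signal-to-noise ratio (SNR). A short proof of their theorem is given, with the
same input, the same receiver and a better constant. The receive filter can
lose signal energy but cannot gain any, so the mean absolute error of an energy
detector is controlled by the mean loss alone. The variance of the increments
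is the only statistic of the phase noise that is needed.
\end{abstract}

\section{Introduction}
Phase noise limits the rate of a communication link at high SNR. For a
discrete-time channel in which the phase noise merely rotates each symbol,
Lapidoth \cite{Lapidoth2002} showed that amplitude modulation attains a pre-log
of 1/2. A waveform channel is harder, because the receive filter makes the
sample amplitudes random, and regular non-coherent fading permits only
double-logarithmic growth of the capacity \cite{Lapidoth2003}.

Ghozlan and Kramer \cite{GK2013} recovered the pre-log 1/2 for Wiener phase
noise of linewidth $\beta$ by taking $L$ samples per symbol and adding their
energies. This receiver is related to the double-filtering receiver of
\cite{Foschini1988}. Their theorem states that, for
$L=\lceil\beta\sqrt{\SNR}\rceil$ and a suitable input,
\begin{align}
&\liminf_{\SNR\to\infty}
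\left\{\frac1n I(X_1^n;\Y_1^n)-\frac12\log\SNR\right\}\nonumber\\
&\qquad\ge -2-\frac12\log(8\pi)-\frac{\pi^2}{36}\approx-3.89
\label{eq:GK}
\end{align}
and that the amplitudes alone carry this rate. The proof uses an auxiliary
Gaussian channel with input-dependent variance. It requires a closed-form
integral for the output density of that channel, inverse and logarithmic
moments of the input, and the exact fourth moment of the filtered phase noise,
which is a four-fold integral.

The same authors later reduced $L$ to the cube root of the SNR \cite{GK2017}.
Barletta and Kramer \cite{BK2015} treated $L=\lceil\SNR^\alpha\rceil$, improved
the constant and added phase modulation. Both papers keep the
auxiliary-channel method. Barletta and Rini \cite{BR2020} bounded the rate of
non-coherent combining with Gaussian inputs, but for a simplified model in
which the filter causes no amplitude variations.

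In this paper, we prove (\ref{eq:GK}) without any of the computations listed
above. We treat the received energy as an estimate of the transmitted energy
and bound its mean \emph{absolute} error. The filter's contribution to this
error has a fixed sign, so its absolute value is as easy to average as the
contribution itself.

The model, the input, the energy statistic with its three-term expansion, and
the reduction to one symbol are from \cite{GK2013}. Turning an estimation error
into an information bound is classical. It is the argument behind the Shannon
lower bound \cite{Shannon1959}; see \cite[Thm.~8.6.6]{CT2006} for squared error
and \cite{Medard2000} for an application to fading. Our contribution is to
combine its absolute-error form with the one-sidedness of the filtering loss.

Sec.~\ref{sec:ct} and Sec.~\ref{sec:dt} set up the channel, and
Sec.~\ref{sec:lb} contains the entire proof. Sec.~\ref{sec:discuss} gives
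extensions and Sec.~\ref{sec:conc} concludes. The Appendix, which is not needed
for (\ref{eq:GK}), derives the cube-root theorem of \cite{GK2017} in the same
way.

\section{Continuous-Time Model}
\label{sec:ct}
Logarithms are natural, $j=\sqrt{-1}$, $h(\cdot)$ is differential entropy and
$X_1^n=(X_1,\ldots,X_n)$. As in the analysis of \cite{GK2013}, the symbol
interval is the unit of time. For an interval of length $T_s$, replace $\beta$
by $\beta T_s$ throughout.

The channel maps the waveform $X(t)$ to
\begin{align}
R(t)=X(t)\,e^{j\Theta(t)}+N(t).
\end{align}
Here $N(t)$ is circularly-symmetric white Gaussian noise with autocorrelation
$\sigma_N^2\,\delta(t-s)$. The phase $\Theta(t)$ is a Wiener process with a
uniform initial value and
\begin{align}
\E\left[(\Theta(t)-\Theta(s))^2\right]=2\pi\beta\,|t-s|
\label{eq:increments}
\end{align}
where $\beta>0$. The input, the phase noise and the additive noise are mutually
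independent. The average input power is at most $P$, and $\SNR=P/\sigma_N^2$.

\section{Discrete-Time Model}
\label{sec:dt}
The symbols $X_1^n$ modulate rectangular pulses, so that $X(t)=X_m$ for
$m-1\le t<m$. Let $\Delta=1/L$ and $J_k=[(k-1)\Delta,k\Delta)$. The receiver
integrates $R(t)$ over each $J_k$. We divide the result by
$\sigma_N\sqrt\Delta$, which changes no mutual information, and obtain
\begin{align}
Y_k=\frac{\sqrt\Delta}{\sigma_N}\,X_{\lceil k/L\rceil}F_k+N_k,
\quad
F_k=\frac1\Delta\int_{J_k}e^{j\Theta(t)}\,dt
\label{eq:Yk}
\end{align}
for $k=1,\ldots,nL$. The $N_k$ are independent and identically distributed
(i.i.d.) circularly-symmetric Gaussian variables of unit variance. We write
$\Y_m$ for the vector of the $L$ samples of symbol $m$, and define the
transmitted and received energies
\begin{align}
U_m=|X_m|^2/\sigma_N^2,\qquad V_m=\|\Y_m\|^2.
\end{align}

\section{Lower Bound}
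\label{sec:lb}
Let the $U_m$ be i.i.d., with $U_m-\SNR/2$ exponential of mean $\SNR/2$. The
phases of the symbols are arbitrary. This is the input of \cite{GK2013}, and
all that we use about it is
\begin{align}
\E[U_m]=\SNR,\qquad h(U_m)=\log(e\,\SNR/2).
\label{eq:input}
\end{align}
The first equality is the power constraint. Data processing, the chain rule and
the independence of the $U_m$ give
\begin{align}
I(X_1^n;\Y_1^n)\ge I(U_1^n;\Y_1^n)
&=\sum_{m=1}^n I(U_m;\Y_1^n,U_1^{m-1})\nonumber\\
&\ge\sum_{m=1}^n I(U_m;V_m).
\label{eq:single}
\end{align}
We now fix any one symbol, omit its index, and label its samples
$\ell=1,\ldots,L$.

Suppose $\hat U$ is a function of $V$ with $\E|U-\hat U|\le b$ for some $b>0$.
Since relative entropy is non-negative, $h(U|V)$ is at most the cross-entropy
with respect to the Laplace density $e^{-|u-\hat U|/b}/(2b)$. That
cross-entropy is $\log(2b)+\E|U-\hat U|/b$, and hence
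\begin{align}
I(U;V)\ge h(U)-\log(2eb).
\label{eq:laplace}
\end{align}

We choose $\hat U=V-L$, the received energy less the mean noise energy.
Squaring and summing (\ref{eq:Yk}) yields
\begin{align}
V-L=UG+Z_1+Z_0
\label{eq:V}
\end{align}
where
\begin{align}
G&=\frac1L\sum_{\ell=1}^L|F_\ell|^2,\qquad
Z_0=\sum_{\ell=1}^L\left(|N_\ell|^2-1\right),\nonumber\\
Z_1&=\frac{2\sqrt\Delta}{\sigma_N}\sum_{\ell=1}^L\Re[XF_\ell N_\ell^*].
\nonumber
\end{align}
Each $F_\ell$ is an average of points on the unit circle, so $G\le1$. Given $X$
and $\Theta(\cdot)$, the variable $Z_1$ has mean zero and variance
$2UG\le 2U$. The variable $Z_0$ is a sum of $L$ independent centered terms of
unit variance. By the Cauchy--Schwarz inequality,
\begin{align}
\E|Z_1|+\E|Z_0|\le\sqrt{2\,\SNR}+\sqrt L.
\label{eq:noise}
\end{align}

It remains to bound the filtering loss. Writing $|F_\ell|^2=F_\ell F_\ell^*$ as
a double integral and using $1-\cos x\le x^2/2$, we have
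\begin{align}
1-|F_\ell|^2
&=\frac1{\Delta^2}\iint_{J_\ell^2}
\big[1-\cos(\Theta(t)-\Theta(s))\big]\,ds\,dt\nonumber\\
&\le\frac1{2\Delta^2}\iint_{J_\ell^2}(\Theta(t)-\Theta(s))^2\,ds\,dt.
\label{eq:cos}
\end{align}
The average of $|t-s|$ over $J_\ell^2$ is $\Delta/3$. Therefore $G\le1$,
(\ref{eq:cos}) and (\ref{eq:increments}) imply
\begin{align}
\E|1-G|=\E[1-G]\le\frac{\pi\beta}{3L}.
\label{eq:loss}
\end{align}
As $U$ and $G$ are independent, the triangle inequality applied to
$\hat U-U=U(G-1)+Z_1+Z_0$ gives
\begin{align}
\E|U-\hat U|\le\frac{\pi\beta\,\SNR}{3L}+\sqrt{2\,\SNR}+\sqrt L.
\label{eq:error}
\end{align}

We take $b$ to be the right-hand side of (\ref{eq:error}) and combine
(\ref{eq:input})--(\ref{eq:laplace}). For every $n$, $L$ and $\SNR$, this gives
\begin{align}
&\frac1n I(X_1^n;\Y_1^n)-\frac12\log\SNR\nonumber\\
&\quad\ge-\log\left(\frac{4\pi\beta\sqrt{\SNR}}{3L}+4\sqrt2
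+4\sqrt{\frac{L}{\SNR}}\right).
\label{eq:finite}
\end{align}
If $L=\lceil\beta\sqrt{\SNR}\rceil$, then $\beta\sqrt{\SNR}/L\le1$ and
$L/\SNR\to0$. We conclude that
\begin{align}
&\liminf_{\SNR\to\infty}
\left\{\frac1n I(X_1^n;\Y_1^n)-\frac12\log\SNR\right\}\nonumber\\
&\qquad\ge-\log\left(\frac{4\pi}{3}+4\sqrt2\right)>-2.29.
\label{eq:main}
\end{align}
This proves (\ref{eq:GK}). The bound (\ref{eq:finite}) does not depend on $n$,
and by (\ref{eq:single}) it also holds for the amplitude rate
$I(U_1^n;\Y_1^n)/n$ and for $I(U;V)$.

\section{Discussion}
\label{sec:discuss}
The square root in the theorem can be read off (\ref{eq:error}). The filter
loses an energy of order $\beta\,\SNR/L$, while the signal--noise cross term is
of order $\sqrt{\SNR}$. The two are comparable when $L$ is of order
$\beta\sqrt{\SNR}$.

The proof in \cite{GK2013} needs $\E[1/U]$ to be small, and the input is kept
away from zero for that purpose. No such condition arises here. With a
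circularly-symmetric Gaussian input, $U$ is exponential and
$h(U)=\log(e\,\SNR)$, so (\ref{eq:finite}) and (\ref{eq:main}) improve by
$\log2$.

Sec.~\ref{sec:lb} uses neither the Gaussianity nor the independence of the
phase increments. It applies to any measurable phase process, independent of
the input and the additive noise, that satisfies (\ref{eq:increments}) with
``$\le$'' in place of ``$=$''.

The argument also covers non-rectangular pulses, for which a similar result was
anticipated in \cite{GK2013}. Let $g$ be a unit-energy pulse that is supported
on $[0,1]$ and is $K$-Lipschitz there. Within a symbol, replace
$e^{j\Theta(t)}$ in (\ref{eq:Yk}) by $f(t)=g(t)e^{j\Theta(t)}$. Expanding the
square shows that
\begin{align}
1-G=\frac1{2\Delta}\sum_{\ell=1}^L\iint_{J_\ell^2}|f(t)-f(s)|^2\,ds\,dt\ge0.
\end{align}
For $s,t\in J_\ell$ we have
$|f(t)-f(s)|\le K\Delta+|g(t)|\,|\Theta(t)-\Theta(s)|$, so the integrand has
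mean at most $2K^2\Delta^2+4\pi\beta\Delta|g(t)|^2$. Thus (\ref{eq:loss})
becomes $\E|1-G|\le K^2/L^2+2\pi\beta/L$. The other steps are unchanged, and
$L=\lceil\beta\sqrt{\SNR}\rceil$ again gives a pre-log of at least 1/2.

\section{Conclusion}
\label{sec:conc}
We reproved the pre-log 1/2 lower bound of Ghozlan and Kramer by bounding the
mean absolute error of an energy detector. Because the filtering loss is
non-negative, only its mean is required, and the mean is controlled by
$1-\cos x\le x^2/2$. The resulting bound is non-asymptotic, and its high-SNR
constant exceeds the original one by more than 1.5 nats.

\section*{Appendix}
We return to rectangular pulses and Wiener phase noise. It was shown in
\cite[Thm.~1]{GK2017} that, for the input of Sec.~\ref{sec:lb} and
$L=\lceil(\beta^2\,\SNR)^{1/3}\rceil$, the bound (\ref{eq:GK}) holds with the
constant $-2-\frac12\log(8\pi)-\pi^2/45\approx-3.83$. To recover this, we
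compensate for the mean loss, as is done in \cite{BK2015}.

Let $L>\pi\beta/3$ and $\mu=\E[G]$. By (\ref{eq:loss}),
$\mu\ge1-\pi\beta/(3L)>0$. For $\hat U=(V-L)/\mu$, equations (\ref{eq:V}) and
(\ref{eq:noise}) give
\begin{align}
\mu\,\E|U-\hat U|\le\SNR\sqrt{\Var(G)}+\sqrt{2\,\SNR}+\sqrt L.
\label{eq:error2}
\end{align}
The $|F_\ell|$ are i.i.d., since each depends only on the increments of
$\Theta$ within $J_\ell$. Hence
\begin{align}
L\,\Var(G)&=\Var(|F_1|^2)\le\E\left[(1-|F_1|^2)^2\right]\nonumber\\
&\stackrel{(a)}{\le}\frac1{4\Delta^2}\iint_{J_1^2}
\E\left[(\Theta(t)-\Theta(s))^4\right]ds\,dt\nonumber\\
&\stackrel{(b)}{=}\frac{\pi^2\beta^2}{2L^2}.
\label{eq:var}
\end{align}
Step $(a)$ is (\ref{eq:cos}) followed by Jensen's inequality. In step $(b)$,
the Gaussian fourth moment is $3(2\pi\beta)^2(t-s)^2$, and the average of
$(t-s)^2$ over $J_1^2$ is $\Delta^2/6$.

Using (\ref{eq:error2}) and (\ref{eq:var}) in place of (\ref{eq:error}), we may
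replace the right-hand side of (\ref{eq:finite}) by
\begin{align}
\log\mu-\log\left(4\pi\beta\sqrt{\frac{\SNR}{2L^3}}+4\sqrt2
+4\sqrt{\frac{L}{\SNR}}\right).
\label{eq:cube}
\end{align}
For $L=\lceil(\beta^2\,\SNR)^{1/3}\rceil$ we have $\mu\to1$, and
(\ref{eq:cube}) tends to $-\log(2\sqrt2\,\pi+4\sqrt2)>-2.68$. This proves the
theorem of \cite{GK2017}.

Finally, for a Gaussian input and $L=\lceil\SNR^\alpha\rceil$ with
$1/3<\alpha<1$, the same bound gives the constant
$-\log(2\sqrt2)\approx-1.04$. The amplitude constant in \cite{BK2015} for this
range is $-\frac12\log(4\pi e)\approx-1.77$.

\end{document}
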